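\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\In}{\operatorname{In}}

\title[Uniqueness of the infinite communicating class]
{Uniqueness of the infinite communicating class in i.i.d.\ random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that an irreducible i.i.d.\ random environment on $\Z^d$, or on any amenable group, has at most one infinite communicating class. The set of allowed jumps may have any law with finite expected size: no ellipticity, finite energy, monotonicity or symmetry is assumed. The main step is to show that resampling finitely many sites changes an infinite class only by a finite set. We deduce a zero-one law for the recurrence of non-elliptic random walks in random environment.
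\end{abstract}

\maketitle

\section{Introduction}

We study the random directed graph formed by the jumps that are available to a random walk in a random environment. Let $\Gamma$ be a countably infinite amenable group, acting by left multiplication on the set of sites $V=\Gamma\times\{1,\dots,k\}$. The case to keep in mind is $V=\Gamma=\Z^d$. An \emph{environment} is a family $\omega=(\omega_x)_{x\in V}$ of finite subsets of $V$. We call $\omega_x$ the \emph{state} of $x$, and we draw a directed edge from $x$ to each $y\in\omega_x$. The law of the environment is denoted by $P$. A state $A$ is \emph{admissible} at $x$ if $P(\omega_x=A)>0$.

All paths are directed and may repeat sites. We write $x\to y$ if there is a path, possibly of length zero, from $x$ to $y$, and we write $d_\omega(x,y)$ for the length of a shortest one.

\begin{definition}
The \emph{cluster} of $x$ is its communicating class, or strongly connected component,
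\[
C(x)=C_\omega(x)=\{y\in V: x\to y \text{ and } y\to x\}.
\]
The union of all infinite clusters is denoted by $\CC$.
\end{definition}

The following hypothesis is in force everywhere below.

\begin{assumption}\label{ass}
The law $P$ has these three properties.
\begin{enumerate}[(a)]
\item It is $\Gamma$-invariant, and $E|\omega_x|<\infty$ for every $x$.
\item It is irreducible: for all $x,y\in V$ there are sites $x=z_0,z_1,\dots,z_m=y$ such that $P(z_{i+1}\in\omega_{z_i})>0$ for every $i<m$.
\item For every $x$ and every state $A$ admissible at $x$ there is $\kappa>0$ such that
\begin{equation}\label{eq:kappa}
P\big(\omega_x=A\,\big|\,\omega_y,\ y\neq x\big)\geq\kappa\qquad\text{almost surely.}
\end{equation}
\end{enumerate}
\end{assumption}

Condition (c) is automatic when the states are independent, which is our main interest. It does not say that an edge can be added to the graph. To give $x$ a new edge, we may have to destroy all of its old ones.

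\begin{example}\label{ex:site}
Let $V=\Z^d$ and let the sets $\omega_x-x$ be i.i.d.\ subsets of $\{\pm e_1,\dots,\pm e_d\}$, with every direction appearing with positive probability. These are the irreducible degenerate random environments of Holmes and Salisbury \cite{HS1}. They include site percolation, the genuinely $d$-dimensional balanced environments of \cite{BD}, and the orthant model, in which $\omega_x-x$ is $\{e_1,\dots,e_d\}$ with probability $p\in(0,1)$ and $\{-e_1,\dots,-e_d\}$ otherwise.
\end{example}

\begin{example}\label{ex:edge}
Let every bond of $\Z^d$ independently be absent, oriented one way, oriented the other way, or oriented both ways. The probabilities may depend on the axis of the bond, and each orientation should be present with positive probability. This covers bond percolation, resistor-diode networks and the randomly oriented lattices of Grimmett \cite{Gr}. To place it in our setting, add a site at the middle of each bond. Both endpoints always have an edge to this site, and its own state is the set of endpoints towards which the bond is oriented. The relation $x\to y$ between lattice sites is unchanged.
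\end{example}

\subsection{Main results}

Our first theorem says that the infinite clusters are insensitive to local changes.

\begin{definition}
A \emph{modification} of $\omega$ is an environment obtained from $\omega$ by replacing the states of finitely many sites by admissible states.
\end{definition}

\begin{theorem}\label{thm:stab}
For $P$-almost every $\omega$ and every modification $\eta$ of $\omega$, each infinite cluster of $\omega$ has finite symmetric difference with some infinite cluster of $\eta$, and conversely.
\end{theorem}

Two sites may be joined by paths through infinitely many other sites without communicating. Theorem \ref{thm:stab} implies that this can only happen by way of an infinite cluster.

\begin{corollary}\label{cor:int}
Almost surely, the set $\{w\notin\CC: a\to w\to b\}$ is finite for all $a,b\in V$.
\end{corollary}

The second theorem is the main result of the paper.

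\begin{theorem}\label{thm:uniq}
Under Assumption \ref{ass}, there is almost surely at most one infinite cluster.
\end{theorem}

To state its consequence for random walks, let $V=\Gamma$ and let $p=(p_x)_{x\in\Gamma}$ be i.i.d.\ random probability measures on $\Gamma$. Given $p$, the walk $(X_n)$ starts at the identity and jumps from $x$ to $xs$ with probability $p_x(s)$. Put $\omega_x=\{xs:p_x(s)>0\}$, and let $\RR$ be the set of sites that the walk visits infinitely often.

\begin{corollary}\label{cor:walk}
Suppose that this environment $\omega$ satisfies Assumption \ref{ass}. Then one of the following events has probability one under the joint law of the environment and the walk.
\begin{enumerate}[(i)]
\item The walk visits only finitely many sites.
\item The walk is transient, that is, $\RR=\emptyset$.
\item There is an infinite cluster, and $\RR$ is equal to it.
\end{enumerate}
\end{corollary}

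In an elliptic environment the zero-one law for recurrence is an immediate consequence of ergodicity, because all sites communicate. Without ellipticity one must exclude that recurrent classes coexist with ways of escaping from all of them.

For undirected percolation, uniqueness is due to Aizenman, Kesten and Newman \cite{AKN} and, under finite energy, to Burton and Keane \cite{BK}; see also \cite{GKN}. For directed graphs we know of results only in special models. Holmes and Salisbury \cite{HS1} proved uniqueness for several two-valued planar laws, in certain ranges of the parameter. Their description of $\RR$ in \cite{HS2} takes uniqueness as a hypothesis. For balanced environments, Berger, Cohen, Deuschel and Guo \cite{BCDG} proved that there is just one cluster with no outgoing edge, starting from a lower bound on the density of such clusters \cite{BD}. Recently Liu, Rolla and Shi \cite{LRS} treated the model in which all directed edges of a transitive graph are open independently with the same probability, together with some variants. They use a coupling with undirected percolation, which is not available for a general law. Related uniqueness results for other models appear in \cite{KBS,PS}. As far as we know, Theorem \ref{thm:uniq} is new for the class of Example \ref{ex:site} in every dimension $d\geq2$. It applies at all values of the parameters, critical ones included.

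The difficulty is not only the lack of finite energy. Campbell, Deane and Quas \cite{CDQ} showed by examples why the Burton--Keane argument does not carry over to directed graphs as it stands, and asked for a different method. (Their own model is dependent and does not satisfy (c).) In particular, removing one edge can shatter an infinite cluster into finite ones. Stationarity does not prevent this. Take the nested dyadic partitions of $\Z$ with a uniform $2$-adic shift, and draw an edge from each $n$ to $n+1$ and from the last site of each block to its first site. Then $\Z$ is a single cluster, but after the removal of any one site all clusters are finite. Most of our work goes into showing that no admissible change of state has such an effect.

We add a word on the hypotheses. For i.i.d.\ laws on $V=\Gamma$, irreducibility costs nothing. Every cluster lies in a coset of the subgroup $H$ of those $g$ for which both $g$ and $g^{-1}$ are products of possible steps, and Theorem \ref{thm:uniq} applied to $H$ gives at most one infinite cluster per coset. Amenability cannot be dropped, as percolation on a free group shows. Nor can (c) be replaced by finite range of dependence. For each $(t,m)\in\Z^2$ with $t+m$ even, independently, match $\{t\}\times\{m,m+1\}$ to $\{t+1\}\times\{m,m+1\}$ uniformly at random, and join matched sites in both directions. This law satisfies (a) and (b) for the even sublattice, and it has infinitely many infinite clusters.

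\subsection{Structure of the paper}

Section \ref{sec:input} fixes the standard tools. In Section \ref{sec:piv} we show, by a second moment argument, that the sites whose resampling would cut a given site off from infinity are sparse along geodesics. In Section \ref{sec:spine} we use amenability to show that if some sites do infinite damage to a cluster when removed, then such sites can be found along a stationary bi-infinite path. These two facts are played against each other in Section \ref{sec:stab}, where Theorem \ref{thm:stab} is proved. Section \ref{sec:uniq} derives Theorem \ref{thm:uniq} and the two corollaries.

\subsection{Standard input}\label{sec:input}

Let $V_0=\{\mathrm{id}\}\times\{1,\dots,k\}$. The mass transport principle (see \cite{BLPS} or \cite[Chapter 8]{LP}) says that if $\xi$ is a random object with $\Gamma$-invariant law, and $f\geq0$ satisfies $f(gx,gy,g\xi)=f(x,y,\xi)$ for all $g\in\Gamma$, then
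\begin{equation}\label{eq:mt}
\sum_{o\in V_0}\sum_{y\in V}E f(o,y,\xi)=\sum_{o\in V_0}\sum_{y\in V}E f(y,o,\xi).
\end{equation}
In particular, in-degrees have finite mean. From now on all environments are therefore locally finite.

By amenability we can fix finite nonempty sets $\Phi_n\subset\Gamma$ such that
\begin{equation}\label{eq:folner}
|\Phi_ng\,\triangle\,\Phi_n|/|\Phi_n|\longrightarrow0\qquad\text{for every }g\in\Gamma.
\end{equation}

Let $\A_x(\kappa)$ be the set of states $A$ that satisfy \eqref{eq:kappa}. It has at most $1/\kappa$ elements. Let $\omega^{x,A}$ be the environment $\omega$ with the state of $x$ replaced by $A$. As $\omega^{x,A}$ does not depend on $\omega_x$, for $A\in\A_x(\kappa)$ and measurable $f\geq0$ we have
\begin{equation}\label{eq:res}
E f(\omega^{x,A})\leq\kappa^{-1}E\big[f(\omega);\ \omega_x=A\big].
\end{equation}
There are countably many ways to modify an environment. So by \eqref{eq:res}, any almost sure property of $\omega$ is almost surely shared by all of its modifications.

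We will often use two elementary facts. A path between two sites of one cluster stays in that cluster. A self-avoiding path is not affected by a change of state at its last site.

\section{A second moment estimate for pivotal sites}\label{sec:piv}

For $o\in V$ and $K\subset V$ let
\begin{align*}
\Out_\omega(o,K)&=\{w\in C_\omega(o):\text{ some path from $o$ to $w$ avoids }K\},\\
\In_\omega(o,K)&=\{w\in C_\omega(o):\text{ some path from $w$ to $o$ avoids }K\}.
\end{align*}
We write $x$ in place of $K=\{x\}$. In this section $o\in V$ and $\kappa\in(0,1]$ are fixed.

\begin{definition}\label{def:piv}
Suppose that $C_\omega(o)$ is infinite and contains $x$, that $\omega_x\in\A_x(\kappa)$, and that $x\notin C_{\omega^{x,A}}(o)$ for some $A\in\A_x(\kappa)$. We then call $x$
\begin{enumerate}
\item a \emph{forward pivot} for $o$ if $\Out_\omega(o,x)$ is finite;
\item a \emph{backward pivot} for $o$ if $\In_\omega(o,x)$ is finite and $\Out_\omega(o,x)$ is infinite.
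\end{enumerate}
\end{definition}

For an integer $L\geq1$, let $N_L^+(o)$ be the number of forward pivots $x$ with $d_\omega(o,x)\leq L$. Let $N_L^-(o)$ be the number of backward pivots $x$ with $d_\omega(x,o)\leq L$.

\begin{proposition}\label{prop:piv}
$E N_L^+(o)/L\to0$ and $E N_L^-(o)/L\to0$ as $L\to\infty$.
\end{proposition}

The idea is as follows. Resampling a distant pivot leaves $o$ in a large finite cluster, and this is a rare event. If pivots were numerous, these rare environments could therefore be repaired at many more than $L$ sites. We bound the number of such sites by making two repairs at once.

We treat the forward and backward cases together. The \emph{depth} of $x$ means $d_\omega(o,x)$ in the forward case and $d_\omega(x,o)$ in the backward case. An \emph{$L$-pivot} is a pivot for $o$, of the kind under consideration, whose depth is at most $L$. Their number is denoted by $N_L$.

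If $C_\omega(o)$ is infinite, K\"onig's lemma gives an infinite geodesic $\gamma(\omega)$ inside $C_\omega(o)$, starting at $o$ in the forward case and ending at $o$ in the backward case. It contains exactly one site of each depth. Every pivot lies on it and differs from $o$. Hence
\begin{equation}\label{eq:NL}
N_L\leq L.
\end{equation}

Call $x$ a \emph{repair site} of an environment $\eta$ if $x\notin C_\eta(o)$, if $\eta_x\in\A_x(\kappa)$, and if $x$ is an $L$-pivot in $\eta^{x,B}$ for some $B\in\A_x(\kappa)$. We take the first such $B$ in a fixed enumeration, and abbreviate $\eta^{x,B}$ to $\eta^x$. Let $R(\eta)$ be the number of repair sites. For distinct repair sites $x$ and $y$, let $\eta^{xy}$ be the result of making both changes. The pair $\{x,y\}$ is \emph{compatible} if, in $\eta^{xy}$, the cluster of $o$ is infinite and both $x$ and $y$ have depth at most $L$.

\begin{claim}\label{cl:cut}
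Let $x\neq y$ be repair sites of $\eta$, and let $\zeta=\eta^{xy}$. Then $\Out_\zeta(o,\{x,y\})$ is finite in the forward case, and $\In_\zeta(o,\{x,y\})$ is finite in the backward case.
\end{claim}

\begin{claim}\label{cl:pairs}
Among any $r$ repair sites there are at least $r^2/8-8L^2$ compatible pairs.
\end{claim}

We first deduce the proposition, and then return to the claims.

\begin{proof}[Proof of Proposition \ref{prop:piv}]
\emph{Step 1: the second moment of $R$.}
Given $\zeta$, we count the ways of writing $\zeta=\eta^{xy}$ with $\{x,y\}$ a compatible pair of $\eta$. By Claim \ref{cl:cut}, one of the two sites lies on $\gamma(\zeta)$; call it $y$. Its depth in $\zeta$ is between $1$ and $L$. So there are at most $L$ choices for $y$, and at most $1/\kappa$ for $\eta_y$. These choices determine $\eta^x$. The site $x$ is an $L$-pivot in $\eta^x$, so by \eqref{eq:NL} there are at most $L$ choices for $x$, and then at most $1/\kappa$ for $\eta_x$. Altogether there are at most $\kappa^{-2}L^2$ ways.

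Now fix $x\neq y$, and fix their states before and after the repairs. Let $F$ be the event that $\{x,y\}$ is a compatible pair with these four states. Let $f(\zeta)$ be the indicator that $\zeta$ belongs to $F$ once $x$ and $y$ are given their unrepaired states. Then $f\geq\mathbf 1_F$, and $f$ does not depend on $\zeta_x$ or $\zeta_y$. Two applications of \eqref{eq:res} give
\[
P(F)\leq\kappa^{-2}E\big[f(\omega);\ \text{$x$ and $y$ are in their repaired states}\big].
\]
Sum over the pairs and the states, and use the count above with $\zeta=\omega$. We find that the expected number of compatible pairs is at most $\kappa^{-4}L^2$. By Claim \ref{cl:pairs},
\begin{equation}\label{eq:R2}
E R^2\leq 8\kappa^{-4}L^2+64L^2\leq 81\kappa^{-4}L^2 .
\end{equation}

\emph{Step 2: from pivots to repair sites.}
Fix $M$ and let $Z_M=\{\eta: M\leq|C_\eta(o)|<\infty\}$. Call an $L$-pivot $x$ \emph{remote} if the cluster of $o$ in the graph with $x$ deleted has at least $M$ sites. An infinite cluster $C(o)$ contains a finite strongly connected set that contains $o$ and has at least $M$ sites. Let $h$ be the smallest size of such a set. All $L$-pivots outside this set are remote, so at most $\min(h,L)$ of them are not. By bounded convergence, the $L$-pivots that are not remote do not contribute to $\limsup_L EN_L/L$.

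Let $x$ be a remote $L$-pivot, let $A$ be as in Definition \ref{def:piv}, and put $\eta=\omega^{x,A}$. Since $x\notin C_\eta(o)$, the set $C_\eta(o)$ is the cluster of $o$ in the graph with $x$ deleted. It is contained in $\Out_\omega(o,x)\cap\In_\omega(o,x)$, so it is finite. Thus $\eta\in Z_M$, and $x$ is a repair site of $\eta$. Summing \eqref{eq:res} over $A\in\A_x(\kappa)$, we get
\[
P(x\text{ is a remote $L$-pivot})\leq\kappa^{-1}P(\omega\in Z_M,\ x\text{ is a repair site of }\omega).
\]
Now sum over $x$, and use the Cauchy--Schwarz inequality and \eqref{eq:R2}:
\[
\limsup_{L\to\infty}\frac{EN_L}{L}\leq\limsup_{L\to\infty}\frac{E[R;\,Z_M]}{\kappa L}\leq9\kappa^{-3}P(Z_M)^{1/2}.
\]
The events $Z_M$ decrease to the empty set, so the proposition follows on letting $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:cut}]
In the forward case let $w\in\Out_\zeta(o,\{x,y\})$. Some path from $o$ to $w$ avoids $x$ and $y$, and so it is a path in both $\eta^x$ and $\eta^y$. The same is true of a $\zeta$-path from $w$ to $o$, stopped at its first visit to $\{o,x,y\}$. If it stops at $o$ or $x$, then $w\in\Out_{\eta^x}(o,x)$. If it stops at $y$, then $w\in\Out_{\eta^y}(o,y)$. Both sets are finite.

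In the backward case let $w\in\In_\zeta(o,\{x,y\})$. Take a $\zeta$-path from $o$ to $w$, and keep the part that starts at its last visit to $\{o,x,y\}$. If this part starts at $o$ or $x$, then it is an $\eta^x$-path, and $w\in\In_{\eta^x}(o,x)$. Otherwise $w\in\In_{\eta^y}(o,y)$. Again both sets are finite.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:pairs}]
Every repair site can be reached from $o$ in $\eta$, and does not belong to $C_\eta(o)$. So no repair site can reach $o$ in $\eta$.

Let $x\neq y$ be repair sites and let $\zeta=\eta^{xy}$. A shortest $\eta^x$-path from $x$ to $o$ is an $\eta$-path after its first step. It therefore avoids $y$, and is a $\zeta$-path. Thus
\begin{equation}\label{eq:back1}
d_\zeta(x,o)\leq d_{\eta^x}(x,o)<\infty,
\end{equation}
and likewise for $y$. An $\eta^x$-path is a $\zeta$-path until it hits $y$, so it follows that
\begin{equation}\label{eq:back2}
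\text{every site of $C_{\eta^x}(o)$ can reach $o$ in $\zeta$.}
\end{equation}

\emph{The forward case.}
For each repair site $x$ fix a shortest $\eta$-path $\pi_x$ from $o$ to $x$. Its length is at most $L$. We show that $\{x,y\}$ is compatible if $y\notin\pi_x$ and $x\notin\pi_y$. In that case $\pi_x$ and $\pi_y$ are paths in both $\eta^x$ and $\zeta$, so the condition on the depths holds.

Let $w$ be one of the infinitely many sites of $C_{\eta^x}(o)\setminus\Out_{\eta^x}(o,x)$. A self-avoiding $\eta^x$-path from $o$ to $w$ visits $x$. It does not visit $y$ afterwards, since otherwise we could use $\pi_y$ to reach $w$ while avoiding $x$. Hence $o\to x\to w$ in $\zeta$, and $w\in C_\zeta(o)$ by \eqref{eq:back2}. So the pair is compatible. Among $r$ repair sites, at most $Lr$ pairs are therefore incompatible.

\emph{The backward case.}
Here \eqref{eq:back1} gives the condition on the depths for every pair. Since $\Out_{\eta^x}(o,x)$ is infinite, there is an infinite self-avoiding path $\rho_x$ that starts at $o$, stays in $C_{\eta^x}(o)$ and avoids $x$. It is an $\eta$-path. By \eqref{eq:back2}, the pair $\{x,y\}$ is compatible as soon as infinitely many sites of $\rho_x$ can be reached from $o$ by $\eta$-paths that avoid $x$ and $y$.

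Suppose that three repair sites are pairwise incompatible. For each site $t$ of the three, $\rho_t$ must visit both of the others. Let $a(t)$ be the one it visits first and $b(t)$ the one it visits second. The maps $a$ and $b$ have no fixed points, so each takes at least two of the three values. Hence $a(t')=b(t)=s$ for some $t$, $t'$ and $s$. Follow $\rho_{t'}$ up to $s$, and then follow $\rho_t$ from $s$ onwards. This path avoids the two sites other than $s$, which are $t$ and $a(t)$, and it contains a tail of $\rho_t$. So $\{t,a(t)\}$ is compatible, a contradiction. The incompatible pairs thus form a triangle-free graph. By Mantel's theorem, such a graph on $r$ vertices has at most $r^2/4$ edges.

In both cases the number of compatible pairs is at least
\[
\frac{r(r-1)}2-\frac{r^2}4-Lr\geq\frac{r^2}4-2Lr\geq\frac{r^2}8-8L^2.\qedhere
\]
\end{proof}

\section{Cut sites and spines}\label{sec:spine}

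This section uses invariance and amenability, but not parts (b) and (c) of Assumption \ref{ass}.

\begin{definition}
A site $x$ is a \emph{cut site} if $C(x)$ is infinite and, after $x$ is deleted from the graph, no cluster contains all but finitely many sites of $C(x)$. A \emph{spine} is a sequence $(x_n)_{n\in\Z}$ of distinct sites of one cluster such that, whenever $l<m<n$, every path from $x_l$ to $x_n$ visits $x_m$.
\end{definition}

\begin{proposition}\label{prop:spine}
Let $S=S(\omega)$ be a set of cut sites that depends measurably and equivariantly on $\omega$, and suppose that $P(S\neq\emptyset)>0$. Then there is a random triple $(\omega,Y,T)$ with $\Gamma$-invariant law such that
\begin{enumerate}
\item $\omega$ has law $P$, and $Y$ is a subset of $S(\omega)$ that is nonempty with positive probability;
\item $T$ is a permutation of $Y$, and for every $x\in Y$ the sequence $(T^nx)_{n\in\Z}$ is a spine that enumerates $Y\cap C(x)$.
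\end{enumerate}
\end{proposition}

In a directed graph with a root, the sites that lie on every path between a given site and the root are called its dominators, and they are organised in a tree; see \cite{LT}. The next lemma provides such a structure with the root at infinity.

\begin{lemma}\label{lem:order}
There is a random triple $(\omega,\preceq,\preceq')$ with $\Gamma$-invariant law, in which $\omega$ has law $P$ and $\preceq$, $\preceq'$ are relations on $V$, such that almost surely the following hold.
\begin{enumerate}
\item[(D1)] The relation $\preceq$ is a partial order, and $a\preceq b$ implies $b\in C(a)$.
\item[(D2)] If $a\preceq b$ and $a\preceq c$, then $b$ and $c$ are comparable.
\item[(D3)] If $a\preceq x$, $b\in C(a)$, and some path from $a$ to $b$ avoids $x$, then $b\preceq x$.
\item[(D4)] The relation $\preceq'$ satisfies \textup{(D1)--(D3)} in the graph with all edges reversed.
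\item[(D5)] If $b\in C(a)$, $a\not\preceq x$ and $b\not\preceq' x$, then some path from $a$ to $b$ avoids $x$.
\end{enumerate}
\end{lemma}

The lemma is proved after the proposition. The use of mass transport to extract a bi-infinite path from an invariant forest is standard; see \cite{BLPS}.

\begin{proof}[Proof of Proposition \ref{prop:spine}]
Let $x$ be a cut site. At least one of the sets $\{u:u\preceq x\}$ and $\{u:u\preceq'x\}$ is infinite, because by (D5) the remaining sites of $C(x)$ still communicate after $x$ is deleted. Reversing all edges exchanges the two orders, and turns a spine read backwards into a spine. We may therefore assume that
\[
Y=\big\{x\in S:\{u:u\preceq x\}\text{ is infinite}\big\}
\]
is nonempty with positive probability.

We note that
\begin{equation}\label{eq:between}
\text{if $a\preceq b\preceq c$, then every path from $a$ to $c$ visits $b$.}
\end{equation}
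Indeed, a path avoiding $b$ would give $c\preceq b$ by (D3), and so $c=b$, which is absurd. By (D2) and \eqref{eq:between}, the set $\{b:a\preceq b\}$ is totally ordered and $d_\omega(a,\cdot)$ is strictly increasing on it. In particular, there are finitely many sites between any two comparable ones.

Let $\tau(u)$ be the least element of $Y$ strictly above $u$, when there is one. By \eqref{eq:mt}, almost surely every site has finitely many preimages under $\tau$. So for $y\in Y$ there is $u\prec y$ with $\tau(u)\neq y$. The largest $y'\in Y$ with $u\prec y'\prec y$ then satisfies $\tau(y')=y$. Thus every site of $Y$ has a preimage in $Y$, and by \eqref{eq:mt},
\[
\sum_{o\in V_0}P(o\in Y)\leq\sum_{o\in V_0}E\,|\tau^{-1}(o)\cap Y|=\sum_{o\in V_0}P\big(o\in Y,\ \tau(o)\text{ is defined}\big).
\]
Equality must hold. Hence the restriction $T$ of $\tau$ to $Y$ is almost surely a permutation of $Y$.

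For $x\in Y$ the sequence $(T^nx)$ is strictly increasing, so it is a spine by (D1) and \eqref{eq:between}. Finally, let $y\in Y\cap C(x)$. A fixed path from $x$ to $y$ avoids $T^nx$ for all large $n$, and then $y\preceq T^nx$ by (D3). There are finitely many sites between $y$ and $T^nx$, so $T^my=T^nx$ for some $m\geq0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:order}]
Give the elements of $\Gamma$ i.i.d.\ uniform labels, independent of $\omega$. Put $\Lambda_n=\Phi_nV_0$ and fix an ordering of this set. For $u\in V$, let $g_n(u)$ be the element of smallest label in $\{g:u\in g\Lambda_n\}$. If $u\in hV_0$, this set is $h\Phi_n^{-1}$. So by \eqref{eq:folner},
\begin{equation}\label{eq:same}
P\big(g_n(u)\neq g_n(v)\big)\longrightarrow0\qquad\text{for all }u,v\in V.
\end{equation}
Let $r_n(u)$ be the first site of $C(u)\cap g_n(u)\Lambda_n$ in the ordering translated by $g_n(u)$. Write $u\preceq_nx$ if every path from $u$ to $r_n(u)$ visits $x$, and $u\preceq_n'x$ if every path from $r_n(u)$ to $u$ visits $x$. The law of $(\omega,\preceq_n,\preceq_n')$ is invariant.

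Each instance of (D1)--(D5) involves at most three sites. We check that it holds for $\preceq_n$ and $\preceq_n'$ whenever $g_n$ is constant on these sites, so that those in the same cluster have the same root $r$. Reflexivity, transitivity and the second part of (D1) are clear. If $a\preceq_nb$ and $a\neq b$, then $d_\omega(b,r)<d_\omega(a,r)$, which gives antisymmetry. For (D2), take a self-avoiding path from $a$ to $r$, and say that it visits $b$ strictly before $c$. A path from $b$ to $r$ avoiding $c$ would give such a path from $a$, so $b\preceq_nc$. Properties (D3) and (D5) follow by concatenating paths, and (D4) follows by symmetry.

The laws of $(\omega,\preceq_n,\preceq_n')$ are tight. Let $(\omega,\preceq,\preceq')$ be a subsequential limit; its law is invariant. The failure of a given instance is an event of the form $F\times G$, where $F$ is a Borel set of environments and $G$ depends on finitely many entries of the relations. All the laws have first marginal $P$, and $F$ can be approximated in $P$-measure by cylinder sets. Hence the probability of $F\times G$ converges along the subsequence to its probability in the limit. By \eqref{eq:same}, this limit is zero.
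\end{proof}

We now put coordinates on a cluster $C$ that contains a spine $(x_n)$. For $w\in C$ let
\begin{align*}
i(w)&=\min\{n:\text{some path from $x_n$ to $w$ visits no spine site other than $x_n$}\},\\
j(w)&=\max\{n:\text{some path from $w$ to $x_n$ visits no spine site other than $x_n$}\}.
\end{align*}
Both sets are nonempty. If $a$ belongs to the first and $b$ to the second, then concatenating the two paths shows that $b\leq a+1$. So $i(w)$ and $j(w)$ are well defined, and $j(w)\leq i(w)+1$. Also $i(x_n)=j(x_n)=n$. For $m\leq n$ let
\[
W(m,n)=\big|\{w\in C: i(w)\in[m,n]\text{ or }j(w)\in[m,n]\}\big|.
\]
Reversing all edges and replacing $x_n$ by $x_{-n}$ exchanges $i$ with $-j$. We call this operation \emph{reversal}.

\begin{lemma}\label{lem:coord}
Let $m<n$.
\begin{enumerate}
\item A shortest path from $x_m$ to $x_n$ visits no spine site other than $x_m,\dots,x_n$, and its length is at most $W(m,n)$.
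\item If some path from $x_m$ to $w\in C$ avoids $x_n$, then $j(w)\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (2), all spine sites on the path have index less than $n$. Looking at the last of them, we get $i(w)<n$, and so $j(w)\leq n$.

In (1), a visit to $x_l$ with $l>n$ would force an earlier visit to $x_n$. A visit to $x_l$ with $l<m$ would force a return to $x_m$. Neither can occur on a shortest path. Every site $w$ of the path thus has $j(w)\geq m$, and $j(w)\leq n$ by (2) unless $w=x_n$, in which case $j(w)=n$.
\end{proof}

\section{Proof of the stability theorem}\label{sec:stab}

We need one more application of mass transport. For $v\in V$ let
\[
D_\omega(v)=\{u\in C_\omega(v):\Out_\omega(u,v)\text{ is finite}\}.
\]
Let every $u\in D_\omega(v)$ send mass $1/|D_\omega(v)|$ to $v$, where $1/\infty=0$. No site receives more than one unit. So by \eqref{eq:mt}, almost surely
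\begin{equation}\label{eq:bush}
\sum_{v:\,u\in D_\omega(v)}\frac1{|D_\omega(v)|}<\infty\qquad\text{for every }u\in V.
\end{equation}
The same holds with $\In$ in place of $\Out$. Almost surely, both statements hold for all modifications of $\omega$.

Call $x$ \emph{unstable} if $C_\omega(x)$ is infinite and there is an admissible state $A$ such that no cluster of $\omega^{x,A}$ contains all but finitely many sites of $C_\omega(x)$.

\begin{lemma}\label{lem:main}
Almost surely there are no unstable sites.
\end{lemma}

\begin{proof}
Suppose otherwise. Let $S$ be the set of unstable sites $x$ for which both $\omega_x$ and some state $A$ as above belong to $\A_x(\kappa)$. We fix $\kappa$ so small that $P(S\neq\emptyset)>0$. Unstable sites are cut sites, so Proposition \ref{prop:spine} gives a triple $(\omega,Y,T)$. Define a finite, nonzero measure on rooted triples by
\[
Q(\,\cdot\,)=\sum_{o\in V_0}P\big(o\in Y,\ (\omega,Y,T,o)\in\cdot\,\big).
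\]
We denote the root by $x_0$, and put $x_n=T^nx_0$ and $C=C_\omega(x_0)$.

A cluster contains at most one orbit of $T$. So a given site is counted in $W(m,n)$ for at most $2(n-m+1)$ choices of the root in $Y$. By \eqref{eq:mt},
\begin{equation}\label{eq:W}
\int W(m,n)\,dQ\leq2k(n-m+1).
\end{equation}
It follows that, $Q$-almost everywhere, $i$ and $j$ take each value only finitely often. By Fatou's lemma we also have $\liminf_nW(1,n)/n<\infty$. Since $W(1,n)$ is nondecreasing, the sums of $1/W(1,l)$ over $n/2<l\leq n$ do not tend to zero. The same applies to negative indices. Hence
\begin{equation}\label{eq:div}
\sum_{n\geq1}\frac1{W(1,n)}=\sum_{n\geq1}\frac1{W(-n,-1)}=\infty\qquad Q\text{-almost everywhere}.
\end{equation}

Let $A\in\A_{x_0}(\kappa)$ witness that $x_0$ is unstable, and put $\eta=\omega^{x_0,A}$. The paths that avoid $x_0$ are the same in $\omega$ and in $\eta$. We call $(x_n)_{n<0}$ and $(x_n)_{n>0}$ the two \emph{halves} of the spine. By Lemma \ref{lem:coord}(1),
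\begin{equation}\label{eq:half}
x_m\to x_n\text{ by a path avoiding $x_0$,}\qquad\text{if $m<n<0$ or $0<m<n$.}
\end{equation}
So a cluster of $\eta$ that contains infinitely many sites of one half contains all but finitely many of them. The first three steps below hold $Q$-almost everywhere.

\smallskip
\emph{Step 1: $C_\eta(x_0)$ meets one of the halves in a finite set.}
If not, it contains $x_n$ whenever $|n|$ is large. If $|i(w)|$ and $|j(w)|$ are large, the paths from $x_{i(w)}$ to $w$ and from $w$ to $x_{j(w)}$ in the definition of $i$ and $j$ avoid $x_0$, and so $w\in C_\eta(x_0)$. This covers all but finitely many $w\in C$, contrary to the choice of $A$.

\smallskip
\emph{Step 2: every other cluster of $\eta$ meets both halves in finite sets.}
Suppose that a cluster $C'\neq C_\eta(x_0)$ of $\eta$ contains $x_n$ for all $n\geq m$, where $m\geq1$. Paths inside $C'$ avoid $x_0$, so they are $\omega$-paths, and $C'\subset C$. A path inside $C'$ that ends at $x_m$ visits no spine site of negative index, since it would then have to visit $x_0$. Hence $j\geq1$ on $C'$.

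Let $n>m$. By Lemma \ref{lem:coord}(2), all sites of $\Out_\eta(x_m,x_n)$ satisfy $1\leq j\leq n$. This set is therefore finite, which means that $x_m\in D_\eta(x_n)$. On the other hand, a site $w\in C'$ with $j(w)>n$ can reach every $x_l$ with $l\geq j(w)$ while avoiding $x_0$ and $x_n$. Such a site does not belong to $D_\eta(x_n)$. Thus $|D_\eta(x_n)|\leq W(1,n)$.

By \eqref{eq:div}, the sum in \eqref{eq:bush} diverges for the environment $\eta$ and the site $u=x_m$. This is a contradiction. The negative half is handled by reversal.

\smallskip
\emph{Step 3: the root is a pivot.}
By Steps 1 and 2, one of the halves meets every cluster of $\eta$ in a finite set. Suppose that it is the negative half. Then $x_0\notin C_\eta(x_{-n})$ for all large $n$. We claim that $\Out_\omega(x_{-n},x_0)$ is finite. On this set $j\leq0$, by Lemma \ref{lem:coord}(2). If the set were infinite, $j$ would be unbounded below on it. We would then have $x_{-n}\to x_l$ in $\eta$ for infinitely many $l<-n$. By \eqref{eq:half}, these sites $x_l$ would all belong to $C_\eta(x_{-n})$, which is impossible. Hence
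\begin{equation}\label{eq:altf}
x_0\text{ is a forward pivot for $x_{-n}$, for all large }n.
\end{equation}

If it is the positive half, the reversed argument shows that $x_0\notin C_\eta(x_n)$ and that $\In_\omega(x_n,x_0)$ is finite, for all large $n$. The set $\Out_\omega(x_n,x_0)$ is infinite by \eqref{eq:half}. Hence
\begin{equation}\label{eq:altb}
x_0\text{ is a backward pivot for $x_n$, for all large }n.
\end{equation}

\smallskip
\emph{Step 4: there are too many pivots.}
Suppose that \eqref{eq:altf} has positive $Q$-measure. Choose $n_0$ and $\delta>0$ so that it holds for all $n>n_0$ on a set of measure at least $2\delta$. Let $m>n_0$ and $L=\lceil4km/\delta\rceil$. By \eqref{eq:W} and Markov's inequality, $Q(W(-m,0)>L)\leq\delta$. By Lemma \ref{lem:coord}(1), on a set of measure at least $\delta$ there are thus at least $m-n_0$ sites $u$ such that $x_0$ is a forward pivot for $u$ and $d_\omega(u,x_0)\leq L$. Now \eqref{eq:mt} gives
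\[
\sum_{o\in V_0}EN_L^+(o)\geq\delta(m-n_0).
\]
As $m\to\infty$, this contradicts Proposition \ref{prop:piv}. If \eqref{eq:altb} has positive measure, we reach the same contradiction with $W(0,m)$ and $N_L^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stab}]
Almost surely all states of $\omega$ are admissible and, by Lemma \ref{lem:main}, no modification of $\omega$ has an unstable site. Pass from $\omega$ to $\eta$ one site at a time. At each step, all but finitely many sites of a given infinite cluster continue to communicate. This is clear if the changed site lies outside the cluster, and otherwise it holds because that site is not unstable.

So an infinite cluster $C$ of $\omega$ is contained, up to a finite set, in a cluster $C'$ of $\eta$. Going back from $\eta$ to $\omega$, we see that $C'$ is contained, up to a finite set, in a cluster of $\omega$. That cluster must be $C$. Hence $C\triangle C'$ is finite. The converse follows by exchanging $\omega$ and $\eta$.
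\end{proof}

\section{Proof of uniqueness}\label{sec:uniq}

\subsection{One-way connections}

Although we cannot add edges at will, we can create a connection in one direction by working where two sets are closest. The device of resampling at minimal distance comes from the proof that the sink is unique in \cite{BCDG}. We say that a set is \emph{closed} if no edge leaves it, and \emph{backward closed} if no edge enters it.

\begin{lemma}\label{lem:bridge}
Let $U$ be closed and $U'$ backward closed in $\omega$, both nonempty. There are sites $z\in U$ and $z'\in U'$ and a modification $\eta$ such that $z\to z'$ in $\eta$, and $\eta=\omega$ on $(U\setminus\{z\})\cup U'$.
\end{lemma}

\begin{proof}
Among the sequences $z_0,\dots,z_m$ as in Assumption \ref{ass}(b) with $z_0\in U$ and $z_m\in U'$, take a shortest one. Its sites are distinct, $z_1,\dots,z_m\notin U$, and $z_0,\dots,z_{m-1}\notin U'$. For each $l<m$ give $z_l$ an admissible state containing $z_{l+1}$. Put $z=z_0$ and $z'=z_m$.
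\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:int}]
Suppose that $a\to w_n\to b$ for distinct sites $w_1,w_2,\ldots\notin\CC$. Passing to a subsequence, we may assume that for every site $v$, each of the statements $w_n\to v$ and $v\to w_n$ is either true for all large $n$ or false for all large $n$. Let
\[
U=\{v:w_n\to v\text{ for all large }n\},\qquad U'=\{v:v\to w_n\text{ for all large }n\}.
\]
Then $U$ is closed and contains $b$, while $U'$ is backward closed and contains $a$. Apply Lemma \ref{lem:bridge}. For large $n$, in $\omega$ the site $w_n$ reaches no changed site other than $z$, and no changed site reaches $w_n$. Hence $w_n\to z\to z'\to w_n$ in $\eta$. So $C_\eta(z)$ contains infinitely many sites that lie in finite clusters of $\omega$. This contradicts Theorem \ref{thm:stab}.
\end{proof}

\subsection{Closing a cycle}

By Theorem \ref{thm:stab}, no modification merges two infinite clusters. It therefore suffices to show that if there are several of them, then some can be merged. A reduction of uniqueness to a stability property, in the undirected random connection model, appears in Chebunin and Last \cite{CL}. In our setting a connection from $C$ to $C'$ and a connection from $C'$ to $C$ may need the same sites. We will instead find a cycle of clusters whose successive connections are made in disjoint places.

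For $K\subset V$, let $\partial K$ be the set of sites outside $K$ that are joined to $K$ by an edge of $\omega$, in either direction.

\begin{definition}
A finite set $\Delta\subset V$ is a \emph{junction} between two distinct infinite clusters of $\omega$ if, for each of the two ways of naming them $C$ and $C'$, there are a modification $\eta$ and a set $K$ such that
\begin{enumerate}
\item[(J1)] $\eta=\omega$ outside $K$, and $K\cup\partial K\subset\Delta$;
\item[(J2)] whenever $u,v\in\partial K$ lie in the same infinite cluster of $\omega$, some $\eta$-path inside $\Delta$ leads from $u$ to $v$;
\item[(J3)] some $\eta$-path inside $\Delta$ leads from $C\setminus K$ to $C'\setminus K$.
\end{enumerate}
\end{definition}

\begin{claim}\label{cl:junction}
Almost surely, for any two distinct infinite clusters there is a finite set all of whose finite supersets are junctions between them.
\end{claim}

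We prove the theorem first and the claim afterwards.

\begin{proof}[Proof of Theorem \ref{thm:uniq}]
Suppose that with positive probability there are at least two infinite clusters. By Claim \ref{cl:junction}, there is a deterministic finite set $\Delta\supset V_0$ that is a junction, between some two clusters, with probability $\delta>0$.

Let $J_n$ be the number of $g\in\Phi_n$ for which $g\Delta$ is a junction. Then $EJ_n=\delta|\Phi_n|$. A given translate of $\Delta$ meets $g\Delta$ for at most $|\Delta|^2$ values of $g$. So we can select at least $J_n/|\Delta|^2$ of these junctions that are pairwise disjoint.

Let $I_n$ be the number of infinite clusters that meet $\Phi_n\Delta$. Each of them contains a site of $\Phi_n\Delta$ with an edge leaving this set. By invariance, \eqref{eq:folner} and bounded convergence,
\[
\frac{EI_n}{|\Phi_n|}\leq\sum_{a\in\Delta}E\left[\frac{|\{g\in\Phi_n:g\omega_a\not\subset\Phi_nV_0\}|}{|\Phi_n|}\right]\longrightarrow0.
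\]
Hence, for large $n$, we have $J_n/|\Delta|^2>I_n$ with positive probability.

On this event, form a multigraph whose vertices are these $I_n$ clusters. For each selected junction draw one edge, between two clusters that it joins. There are no loops, and there are more edges than vertices, so there is a cycle. That is, there are distinct infinite clusters $C_1,\dots,C_m$ with $m\geq2$, and disjoint sets $\Delta_1,\dots,\Delta_m$, such that $\Delta_t$ is a junction between $C_t$ and $C_{t+1}$. Here $C_{m+1}=C_1$.

Let $\eta_t$ and $K_t\subset\Delta_t$ satisfy (J1)--(J3) with $C=C_t$ and $C'=C_{t+1}$. Let $\zeta$ be equal to $\eta_t$ on $\Delta_t$ for each $t$, and to $\omega$ elsewhere. Then $\zeta$ is a modification of $\omega$, and agrees with it outside $K=\bigcup_tK_t$.

Consider an $\omega$-path between two sites of $C_s\setminus K$. It stays in $C_s$. Each of its maximal stretches inside some $K_t$ is preceded and followed by sites of $C_s\cap\partial K_t$. These sites lie in $\Delta_t\setminus K_t$, and hence outside $K$. Replace the piece between them by the path in (J2). After doing this for all the stretches we have a $\zeta$-path. Thus each $C_s\setminus K$ lies in a single cluster of $\zeta$.

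By (J3), for every $t$ there is a $\zeta$-path from $C_t\setminus K$ to $C_{t+1}\setminus K$. So all the sets $C_t\setminus K$ lie in the same cluster of $\zeta$. This cluster has infinite symmetric difference with every cluster of $\omega$, which contradicts Theorem \ref{thm:stab}.
\end{proof}

\begin{proof}[Proof of Claim \ref{cl:junction}]
Name the clusters $C$ and $C'$. Apply Lemma \ref{lem:bridge}, with $U$ the set of sites that can be reached from $C$, and $U'$ the set of sites that can reach $C'$. Self-avoiding $\omega$-paths from $C$ to $z$ lie in $U$, and $\omega$-paths from $z'$ to $C'$ lie in $U'$. All of these are $\eta$-paths. So in $\eta$ every site of $C$ reaches every site of $C'$.

Only finitely many infinite clusters of $\omega$ contain a changed site, and the others remain strongly connected in $\eta$. By Theorem \ref{thm:stab}, there is therefore a finite set $K$, containing the changed sites, such that $C''\setminus K$ lies in a single cluster of $\eta$ for every infinite cluster $C''$ of $\omega$. The set $\partial K$ is finite. Hence (J1)--(J3) hold as soon as $\Delta$ contains $K\cup\partial K$ and finitely many suitably chosen paths. Repeat the argument with $C$ and $C'$ exchanged.
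\end{proof}

\subsection{The random walk}

\begin{proof}[Proof of Corollary \ref{cor:walk}]
As for any Markov chain on a countable set, $\RR$ is almost surely either empty or a recurrent cluster. Recurrent clusters are closed, and if the walk enters one then $\RR$ is equal to it.

Suppose first that some finite nonempty set $F$ is closed with probability $\delta>0$. Call a time $n$ \emph{fresh} if $X_n$ belongs to a translate $gF$ that contains none of $X_0,\dots,X_{n-1}$. Given $X_0,\dots,X_n$, the environment on such a translate still has its original law. So the conditional probability of (i) is at least $\delta$ at fresh times. A walk with infinite range has infinitely many fresh times, since each site lies in at least one and at most $|F|$ translates of $F$. By L\'evy's zero-one law, (i) holds almost surely.

From now on suppose that almost surely there is no finite nonempty closed set. Then the range of the walk is infinite, and by Theorem \ref{thm:uniq} the set $\RR$ is either empty or equal to $\CC$. The event that $\CC$ is nonempty and recurrent is $\Gamma$-invariant, so it has probability zero or one. In the first case (ii) holds. In the second case $\CC$ is closed, and it remains to show that the walk hits it.

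We first note that $\CC$ almost surely meets any given infinite set $G\subset\Gamma$. The events $\{w\in\CC\}$ all have the same positive probability. Since the product measure is mixing, we can choose $w_1,w_2,\ldots\in G$ so that the events for $w_l$ and $w_n$ have covariance at most $2^{-n}$ whenever $l<n$. By Chebyshev's inequality, the probability that none of $w_1,\dots,w_n$ is in $\CC$ tends to zero.

Fix $y\in\Gamma$, and let $U$ be the set of sites that can be reached from $y$ in the environment $p$. Let $p'$ be a second environment with the same law and $X'$ a walk in it, with $(p',X')$ independent of $p$. Let $p''$ be equal to $p$ on $U$ and to $p'$ elsewhere. The set $U$ can be explored one site at a time, looking at $p_x$ only when $x$ is already known to belong to $U$. Hence $p''$ has the same law as $p$, and gives the same set $U$. Let $X''$ be a walk in $p''$ that agrees with $X'$ until it hits $U$.

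If $y\in\CC(p'')$, then almost surely $U=\CC(p'')$, because this cluster is closed. Then $U$ is also an infinite cluster for $p$, so $U=\CC(p)$. Consequently
\[
P\big(y\in\CC(p''),\ X''\text{ avoids }\CC(p'')\big)\leq P\big(X'\text{ avoids }\CC(p)\big).
\]
The right side is zero, since the range of $X'$ is infinite and independent of $p$. Summing over $y$, we conclude that the walk hits the infinite cluster almost surely. So (iii) holds.
\end{proof}

\end{document}
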